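\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} #2\par\smallskip{\it Proof of Claim #1.}}
\newcommand{\claimend}{\hfill$\bigtriangledown$\medskip}

\title[Universal bounds and the global attractor]{The defocusing nonlinear Schr\"odinger equation with $t$-periodic data: Universal bounds and the global attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

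\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation on the half-line, with a Schwartz initial datum and a smooth bounded Dirichlet datum, both of arbitrary size. We prove that the Neumann value is bounded for all time, and that for large $t$ it obeys a sharp bound which does not involve the initial datum. If the Dirichlet datum is asymptotically periodic, all solutions approach, locally in $x$, a compact attractor which depends only on the periodic profile and whose elements satisfy a radiation condition. For profiles such as $\alpha\sin\nu t$ with $\nu/\alpha^2$ large, the attractor is a single periodic solution, so the Neumann value is asymptotically periodic for every initial datum.
\end{abstract}

\maketitle

\section{Introduction}
The unified transform \cite{F1997} expresses the solution of an integrable evolution equation on the half-line in terms of a Riemann--Hilbert problem. For the defocusing nonlinear Schr\"odinger (NLS) equation
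\begin{equation}\label{nls}
iu_t+u_{xx}-2|u|^2u=0,\qquad x>0,\quad t>0,
\end{equation}
this problem is built from the initial datum and from both of the boundary values
$$g_0(t)=u(0,t),\qquad g_1(t)=u_x(0,t),$$
see \cite{FIS2005}. Only one of these can be prescribed. In the Dirichlet problem, $g_1$ is characterized by nonlinear integral equations \cite{BFS2003,F2005}, but it is hard to extract its large $t$ behavior from them. For Dirichlet data with sufficient decay, Antonopoulou and Kamvissis \cite{AK2015} showed that $g_1$ decays as well.

Periodic data were first treated by Boutet de Monvel, Its, Kotlyarov, and Shepelsky \cite{BIK2009,BKS2009}, for the focusing equation and $g_0\sim\alpha e^{i\omega t}$. Lenells and Fokas found a spectral condition that a general pair of periodic profiles must satisfy in order to describe $g_0$ and $g_1$ asymptotically \cite{LF1}, and computed the Neumann profile as a formal series for small data \cite{LF2}. Further results for \eqref{nls} are due to Lenells \cite{L1,L2} and Fromm \cite{Fromm}. These works either assume that $g_1$ is asymptotically periodic or construct particular solutions for which it is. For given initial and Dirichlet data, PDE methods yield global solutions, with estimates that deteriorate as $t$ grows \cite{CB1991,BSZ2018,ET2016}. Some growth is unavoidable, because the boundary can inject mass and energy forever. To our knowledge, it has not been known whether $g_1$ is even bounded for a general periodic $g_0$. A recent discussion of this obstacle is given in \cite{AK2026}.

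Here we describe the large $t$ Dirichlet to Neumann map of \eqref{nls} with no assumption on $g_1$ and no restriction on the size of the initial datum. Suppose that $g_0$ and its derivatives are bounded, and let $A=\limsup|g_0|$ and $B=\limsup|\dot g_0|$ as $t\to\infty$. We prove the following.

\begin{enumerate}[(i)]
\item {\it Universal bounds} (Theorems \ref{boundedth} and \ref{universalth}). All derivatives of $g_1$ are bounded. If $\tilde g_1$ is the Neumann value of any other solution with the same Dirichlet datum, then
\begin{equation}\label{introbounds}
\limsup_{t\to\infty}|g_1|\le C\big(A^2+\sqrt{AB}\big),\qquad
\limsup_{t\to\infty}|g_1-\tilde g_1|\le CA^2,
\end{equation}
where $C$ is an absolute constant. The first bound is sharp up to the value of $C$.

\item {\it A compact global attractor} (Theorem \ref{attractorth}). If $g_0$ tends to a periodic profile, at any rate, then $u$ tends locally in $x$ to a compact set of solutions which depends only on that profile. The boundary values of these solutions satisfy a radiation condition. This condition is an analog of the one in \cite{LF1} which makes sense whether or not the Neumann value is periodic.

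\item {\it Asymptotic periodicity} (Theorem \ref{singleth}). If the profile is antiperiodic, or periodic up to any nontrivial phase, and oscillates rapidly relative to its amplitude, then the attractor is a single solution. For such profiles, which include the examples $\alpha\sin\nu t$ and $\alpha e^{i\nu t}+\beta e^{-i\nu t}$ of \cite{LF1,LF2} with $\nu$ large, the Neumann value is asymptotically periodic for every initial datum.
\end{enumerate}

The proofs use the Riccati equation in $t$ satisfied by the quotient $b/a$ of the spectral functions. The main observation is that in two quadrants of the $k$-plane this equation contracts the hyperbolic metric of the unit disk at a rate which {\it does not depend on $g_1$}. Estimates which are uniform in the unknown boundary value then follow from Cauchy's inequalities.

Several ingredients are borrowed. The recovery of $g_1$ from a contour integral by means of the involution $k\mapsto-k$ goes back to \cite{BFS2003,F2005}, and the Riccati equation underlies the series in \cite{LF2}. The continuation argument of Lemma \ref{contlemma} is modeled on the work of Breimesser and Pearson \cite{BP2000} and Remling \cite{R2011} on limits of translates of a potential. Section \ref{attractorsec} uses local smoothing estimates of Kato--Morawetz type. Local attraction caused by radiation is known for other Hamiltonian equations, see \cite{K2016}.

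\section{Eigenfunctions and the Riccati equation}
We write $\|\cdot\|$ for the supremum norm in $t$, and $C_b^\infty$ for the smooth functions of $t$ which are bounded together with all their derivatives.

\begin{definition}
A {\it solution of the NLS in the quarter plane} is a smooth map $t\mapsto u(\cdot,t)$ from $[0,\infty)$ to the Schwartz class $\mathcal S([0,\infty))$ which satisfies \eqref{nls}.
\end{definition}

Smooth compatible initial and Dirichlet data give rise to such a solution \cite{CB1991,FIS2005}. We need this only in order to know that the attractor is not empty.

\subsection{Eigenfunctions}
The Lax pair of \eqref{nls} is
\begin{equation}\label{lax}
\psi_x=\begin{pmatrix}-ik&u\\ \bar u&ik\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}-i\xi&p\\ \tilde p&i\xi\end{pmatrix}\psi,
\end{equation}
where, on the boundary $x=0$,
\begin{equation}\label{coeff}
\xi=2k^2+|g_0|^2,\qquad p=2kg_0+ig_1,\qquad \tilde p=2k\bar g_0-i\bar g_1.
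\end{equation}
For $\im k\ge0$, let $\psi$ be the solution of \eqref{lax} such that $\psi e^{-i(kx+2k^2t)}\to(0,1)^T$ as $x\to\infty$, see \cite{FIS2005}. The {\it Weyl function} is
$$w(t,k)=\frac{\psi_1(0,t,k)}{\psi_2(0,t,k)},$$
so that $w(0,k)=b(k)/a(k)$ in the notation of \cite{LF1}. The identity
\begin{equation}\label{Jform}
\partial_x\big(|\psi_2|^2-|\psi_1|^2\big)=-2\im k\,|\psi|^2
\end{equation}
shows that $|w|<1$. The function $w$ is analytic for $\im k>0$ and continuous for $\im k\ge0$. It solves the Riccati equation
\begin{equation}\label{ric}
\dot W=-2i\xi W+p-\tilde pW^2 .
\end{equation}

As $k\to\infty$, there is an expansion $w\sim\sum_{j\ge1}w_j(t)k^{-j}$, which is uniform for $\im k\ge0$ and locally uniform in $t$. By \eqref{ric}, $w_1=g_0/(2i)$, $w_2=g_1/4$, and
\begin{equation}\label{rec}
4iw_{j+2}=-\dot w_j-2i|g_0|^2w_j-2\bar g_0\sum_{l+l'=j+1}w_lw_{l'}+i\bar g_1\sum_{l+l'=j}w_lw_{l'},\qquad j\ge1.
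\end{equation}
We use these formulas to define $w_j$ for any smooth pair $\{g_0,g_1\}$. Induction shows that, for $m\ge1$,
\begin{equation}\label{structure}
w_{2m}=c_mg_1^{(m-1)}+P_m,\qquad w_{2m+1}=Q_m,
\end{equation}
where $c_m\ne0$ is a constant, and $P_m$, $Q_m$ are polynomials in the derivatives of $g_0,\bar g_0$ and in $g_1^{(j)},\bar g_1^{(j)}$ with $0\le j\le m-2$.

\subsection{An invariant disk}
Consider \eqref{ric} with arbitrary bounded continuous coefficients on an interval. We call
$$\sigma=\inf_t\big(-2\im\xi-|\bar p-\tilde p|\big)$$
the {\it margin} of the equation, or of the corresponding matrix in \eqref{lax}. The {\it residual} of a function $V$ is $\dot V+2i\xi V-p+\tilde pV^2$. Let $d$ be the distance on the open unit disk $\D$ defined by the metric $|dW|/(1-|W|^2)$. Note that $|W-V|\le d(W,V)$.

\begin{lemma}\label{disklemma}
\begin{enumerate}[$(a)$]
\item If $\sigma\ge0$, then a solution $W$ of \eqref{ric} which starts in $\D$ remains in $\D$. If $V$ has values in $\D$ and residual $\varrho$, then for $s\le t$
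$$d(W(t),V(t))\le e^{-\sigma(t-s)}d(W(s),V(s))+\int_s^t\frac{e^{-\sigma(t-t')}|\varrho(t')|}{1-|V(t')|^2}\,dt'.$$
\item If $\sigma>0$ and the interval is unbounded below, then exactly one solution satisfies $|W|\le1$ throughout. We call it the {\it attracting solution}. It stays in a compact subset of $\D$ and obeys $|W|\le\|p\|/\sigma$. If the coefficients depend analytically on parameters and the margin stays positive, then $W(t)$ is analytic in these parameters.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Y$ solves the variational equation along a solution $W$ in $\D$, then
$$\frac{d}{dt}\log\frac{|Y|}{1-|W|^2}
=\frac{2(1+|W|^2)\im\xi+2\re\big((\bar p-\tilde p)W\big)}{1-|W|^2}\le-\sigma .$$
Thus the flow shrinks hyperbolic lengths at a rate of at least $\sigma$. Applying this to the geodesic from $W(t)$ to $V(t)$, we see that the upper right derivative of $d(W,V)$ is at most $-\sigma d(W,V)+|\varrho|/(1-|V|^2)$. This gives the inequality in $(a)$ for as long as $W\in\D$. The choice $V=0$ shows that $W$ cannot reach the unit circle in finite time.

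For $(b)$, we note that for $W\neq0$
\begin{equation}\label{radial}
\frac{d}{dt}|W|\le2|W|\im\xi+|\bar p-\tilde p|+|\tilde p|\,\big||W|^2-1\big|.
\end{equation}
The right-hand side is at most $-\sigma/2$ in a thin annulus around the unit circle. A solution with $|W|\le1$ which exists for all negative times must therefore avoid this annulus. Two such solutions remain at a bounded distance $d$, so they coincide by $(a)$. Also by $(a)$, the solutions with $W(s)=0$ satisfy $d(W,0)\le\|p\|/\sigma$ and converge as $s\to-\infty$. They are analytic in the parameters, and so is their limit by Vitali's theorem.
\end{proof}

For the coefficients \eqref{coeff} we have $|\bar p-\tilde p|=4|g_0\im k|$, so the Neumann value drops out. If $\|g_0\|\le A$, then
\begin{equation}\label{margin}
\sigma\ge4|\im k|\big(2|\re k|-A\big)\qquad\text{whenever}\quad\re k\,\im k\le0 .
\end{equation}

\subsection{The involution $k\mapsto-k$}
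Let $\ell_R$ be the ray $\{re^{3\pi i/4}\,|\,r\ge R\}$, oriented away from the origin. On $\pm\ell_R$ we have $4ik^2=4|k|^2$. Let $g_0,g_1$ be bounded and continuous on $(-\infty,T]$, with $\|g_0\|\le A$ and $A>0$. For $k\in\ell_{8A}$, the attracting solutions $W(t,\pm k)$ exist by \eqref{margin}, and we set
$$D(t,k;g_1)=W(t,k)-W(t,-k),\qquad D^{\rm lin}(t,k)=4k\int_0^\infty e^{-4ik^2s}g_0(t-s)\,ds .$$

\begin{lemma}\label{oddlemma}
There is an absolute constant $C$ such that, for $k\in\ell_{8A}$ and all bounded continuous $g_1$ and $\tilde g_1$,
\begin{align}\label{odd1}
|D(t,k;g_1)-D(t,k;\tilde g_1)|&\le\frac{CA}{|k|}\min\Big(1,\frac{\|g_1-\tilde g_1\|}{|k|^2}\Big),\\
\label{odd2}
|D(t,k;g_1)-D^{\rm lin}(t,k)|&\le\frac{CA}{|k|}\min\Big(1,\frac{\|g_1\|}{|k|^2}\Big)+\frac{CA^3}{|k|^3}.
\end{align}
\end{lemma}
\begin{proof}
Let $\delta=g_1-\tilde g_1\not\equiv0$. For complex $s$ and $z$, consider \eqref{ric} with
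$$\xi=2k^2+|g_0|^2,\qquad p=2skg_0+i(\tilde g_1+z\delta),\qquad
\tilde p=2sk\bar g_0-i(\overline{\tilde g_1}+z\bar\delta).$$
The margin is at least $4|k|^2-4|s||k|A-2|\im z|\,\|\delta\|$. Hence the attracting solution $W_{s,z}(t)$ is analytic and bounded by $1$ for $|s|\le|k|/(4A)$ and $|\im z|\le|k|^2/\|\delta\|$. Cauchy's inequality in $s$ bounds $f(z)=W_{1,z}(t)-W_{-1,z}(t)$ by $CA/|k|$ in this strip. Cauchy's inequality in $z$ then gives \eqref{odd1}, whose left-hand side is $|f(1)-f(0)|$.

If $g_1=0$, then $|W(t,\pm k)|\le CA/|k|$ by Lemma \ref{disklemma}$(b)$. Thus $\dot W=-4|k|^2W\pm2kg_0+O(A^3/|k|)$, and $D(t,k;0)-D^{\rm lin}(t,k)=O(A^3/|k|^3)$. Together with \eqref{odd1}, this proves \eqref{odd2}.
\end{proof}

\subsection{A formula for the Neumann value}
Let
$$H_R=\{k\,|\,|k|\ge R,\ -\pi/4\le\arg k\le3\pi/4\}.$$
Its boundary consists of $\ell_R$, $-\ell_R$, and a half circle $\Gamma_R$, which we orient counterclockwise. Suppose that $W$ is analytic in the two parts into which $\R$ divides $H_R$, and continuous up to the boundary of each part. Let $J$ be its boundary value on $[R,\infty)$ from above minus its value from below. Suppose also that, for some $m\geq0$,
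\begin{equation}\label{Zdef}
Z(k):=W(k)-\sum_{j=1}^{2m+1}\frac{w_j}{k^j}=\frac{w_{2m+2}}{k^{2m+2}}+O(k^{-2m-3})
\end{equation}
uniformly in $H_R$. Cauchy's theorem, applied to $k^{2m+1}Z$ in the two parts, gives
\begin{equation}\label{contour}
i\pi w_{2m+2}=\int_{\ell_R}k^{2m+1}\big(Z(k)-Z(-k)\big)dk+\int_{\Gamma_R}k^{2m+1}Z\,dk-\int_R^\infty k^{2m+1}J\,dk .
\end{equation}
For $m=0$, this is a formula for $g_1=4w_2$. Its linear counterpart is
\begin{equation}\label{Lambda}
\Lambda g_0(t):=-\frac{e^{-i\pi/4}}{2\sqrt\pi}\int_0^\infty\frac{g_0(t)-g_0(t-s)}{s^{3/2}}\,ds
=\frac{4}{i\pi}\int_{\ell_0}k\Big(D^{\rm lin}(t,k)-\frac{g_0(t)}{ik}\Big)dk .
\end{equation}
The second equality holds for bounded Lipschitz $g_0$, by Fubini's theorem and the formula $\int_{\ell_0}4k^2e^{-4ik^2s}dk=e^{i\pi/4}\sqrt\pi/(8s^{3/2})$. The operator $\Lambda$ is the Dirichlet to Neumann map of the free Schr\"odinger equation, see \cite{LF2}. The last integrand in \eqref{Lambda} is bounded by $2\|g_0\|$. Functions given on $[0,\infty)$ are extended to $t<0$ by their values at $t=0$.

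\section{Boundedness of the Neumann value}

\begin{theorem}\label{boundedth}
Let $u$ be a solution of the NLS in the quarter plane. If $g_0\in C_b^\infty$, then $g_1\in C_b^\infty$.
\end{theorem}
\begin{proof}
In this proof, constants may depend on $u$ and $m$, but not on $t$ unless we say so. Fix $m\ge0$, let $K=\|g_0\|+1$, and put
$$V(t,k)=\sum_{j=1}^{2m+4}w_j(t)k^{-j}.$$
Take $R\ge8K$ so large that $|w(0,k)|$ and $|V(0,k)|$ are at most $1/2$ for $|k|\ge R$. In the upper part of $H_R$, let $W=w$. In the lower part, let $W$ be the solution of \eqref{ric} with $W(0,k)=V(0,k)$. The margin is nonnegative there by \eqref{margin}, so $W$ is defined for all $t\ge0$ and analytic in $k$, with $|W|<1$.

On bounded time intervals, the residual of $V$ is $O(k^{-2m-3})$. Lemma \ref{disklemma}$(a)$ therefore gives \eqref{Zdef} in the lower part for each fixed $t$, and \eqref{contour} applies. For real $k$, the margin is zero and both boundary values of $W$ solve the same equation. Hence
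$$|J(t,k)|\le d\big(w(0,k),V(0,k)\big)\le Ck^{-2m-5},\qquad t\ge0,\quad k\ge R,$$
and the last term in \eqref{contour} is bounded in $t$.

\claim{1}{$g_1$ is bounded.}
Let $m=0$ and $T>1$, and let $M=\max_{[0,T]}|g_1|$. Consider the attracting solutions on $(-\infty,T]$ for $k\in\pm\ell_R$. At $t=0$ they depend only on $g_0(0)$ and $g_1(0)$, and by Lemma \ref{disklemma}$(b)$ they are bounded by $1/2$ if $R$ is large. By Lemma \ref{disklemma}$(a)$, they differ from $W(t,k)$ by at most $Ce^{-|k|^2t}$. Subtracting \eqref{Lambda} from \eqref{contour}, we obtain for $1\le t\le T$
$$|g_1(t)-\Lambda g_0(t)|\le C+C\int_{\ell_R}|k|\,|D(t,k;g_1)-D^{\rm lin}(t,k)|\,|dk|,$$
with $C$ independent of $T$. We now use \eqref{odd2} and
\begin{equation}\label{minint}
\int_0^\infty\min(1,M/r^2)\,dr=2\sqrt M .
\end{equation}
Since $\Lambda g_0$ is bounded, it follows that $M\le C+C\sqrt M$. Thus $M$ is bounded independently of $T$.
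\claimend

\claim{2}{If $m\ge1$ and $g_1,\dots,g_1^{(m-1)}$ are bounded, then $g_1^{(m)}$ is bounded.}
By \eqref{structure}, the functions $w_j$ with $j\le2m+1$ are bounded, and so are their derivatives $\dot w_j$, except possibly for $\dot w_{2m}$. We omit this index and set
$$\tilde V=\sum_{j=1}^{2m-1}w_jk^{-j}+w_{2m+1}k^{-2m-1}.$$
Increasing $R$, we may assume that $|\tilde V|\le1/2$ for $|k|\ge R$. The residual $\varrho$ of $\tilde V$ is a Laurent polynomial in $k$ with bounded coefficients. By \eqref{rec}, the coefficient of $k^{-j}$ vanishes for $j\le2m-3$ and for $j=2m-1$. Thus
$$\varrho(k)=O(k^{2-2m}),\qquad\varrho(k)-\varrho(-k)=O(k^{-2m-1}).$$

Let $Y=W-\tilde V$. On $\pm\ell_R$ the margin is at least $|k|^2$ and $Y(0,k)=O(k^{-2m})$, so Lemma \ref{disklemma}$(a)$ yields $Y=O(k^{-2m})$. In particular, $W+\tilde V=g_0/(ik)+O(k^{-2})$. Therefore
$$\dot Y=-\big(2i\xi+\tilde p(W+\tilde V)\big)Y-\varrho=-\big(4|k|^2+O(k^{-1})\big)Y-\varrho .$$
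It follows that $X(t,k)=Y(t,k)-Y(t,-k)$ satisfies
$$\dot X=-4|k|^2X+O(k^{-2m-1}),\qquad X(0,k)=O(k^{-2m-3}).$$
Hence $X=O(k^{-2m-3})$ uniformly in $t$. Since $X(t,k)=Z(t,k)-Z(t,-k)$, all three terms in \eqref{contour} are bounded. Thus $w_{2m+2}$ is bounded, and by \eqref{structure} so is $g_1^{(m)}$.
\claimend

The theorem follows by induction.
\end{proof}

\section{Radiating pairs}
We next identify a property shared by all large $t$ limits of the boundary values.

\begin{definition}\label{raddef}
Let $h_0,h_1\in C_b^\infty(\R)$ and $A\ge\|h_0\|$. The pair $\{h_0,h_1\}$ is {\it $A$-radiating} if equation \eqref{ric}, with $h_j$ in place of $g_j$, has a solution $W(t,k)$, $t\in\R$, which is analytic in $k$ and satisfies $|W|\le1$ in the domain
\begin{equation}\label{domain}
\{\im k>0\}\cup\{\re k>A/2\}.
\end{equation}
\end{definition}

The function $W$ is unique, because on $\ell_R$ with $R$ large it is the attracting solution. In the linear limit, the Weyl function of the wave $e^{i(\beta x-\beta^2t)}$ has a pole at $k=-\beta/2$. The definition therefore excludes waves which travel towards the boundary with wave number $\beta<-A$.

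\begin{lemma}\label{contlemma}
Let $Q_+$ and $Q_-$ be domains in the upper and lower half-planes which abut on an open real interval $I$. Suppose that the coefficients of \eqref{ric} are analytic in $k$ near $Q_+\cup I\cup Q_-$ and bounded for $t\ge t_0$, locally uniformly in $k$. Suppose that the margin is positive for $k\in Q_-$ and nonnegative for $k\in I$. Let $w$ be a bounded solution which is analytic in $Q_+$ and continuous up to $I$, with $|w|<1$ on $I$.

If the translates of the coefficients by $t_n\to\infty$ converge locally uniformly, then $w(t_n+t,\cdot)$ converges in $Q_+$ for every $t\in\R$. The limit extends analytically across $I$ to $Q_-$, where it is the attracting solution of the limiting equation.
\end{lemma}
\begin{proof}
For $k\in Q_-\cup I$, the solution with value $\eta\in\D$ at time $t_0$ remains in $\D$. It can be written as
$$\sum_{j\ge0}m_j(t,k)\eta^j,\qquad|m_j|\le1,$$
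where the $m_j$ are analytic in $Q_-$ and continuous up to $I$. Let $k\in Q_-$. By Lemma \ref{disklemma}$(a)$, $m_j(t,k)\to0$ as $t\to\infty$ for $j\ge1$. Every limit point of $m_0(t_n+\cdot,k)$ solves the limiting equation on $\R$ with values in $\bar\D$, so this sequence converges to the attracting solution $W(\cdot,k)$.

If a bounded sequence of analytic functions converges in the interior, then its boundary values converge weak-$*$. For $k\in I$ we have
$$w(t,k)=\sum_{j\ge0}m_j(t,k)\,w(t_0,k)^j,$$
and the series converges uniformly in $t$ and locally uniformly in $k$. Hence $w(t_n+t,\cdot)$ converges weak-$*$ on $I$ to the boundary value of $W(t,\cdot)$ from $Q_-$. Every limit point of $w(t_n+t,\cdot)$ in $Q_+$ has this same boundary value. By Morera's theorem it is the analytic continuation of $W(t,\cdot)$, and in particular it is unique.
\end{proof}

\begin{proposition}\label{limitprop}
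Let $u$ be a solution of the NLS in the quarter plane with $g_0\in C_b^\infty$, and let $A=\limsup_{t\to\infty}|g_0|$. Every sequence $t_n\to\infty$ has a subsequence along which $g_j(t_n+\cdot)\to h_j$, $j=0,1$, locally uniformly with all derivatives. The pair $\{h_0,h_1\}$ is $A$-radiating, and $W(t,k)=\lim w(t_n+t,k)$ for $\im k>0$.
\end{proposition}
\begin{proof}
The subsequence exists by Theorem \ref{boundedth}. Given $A'>A$, choose $t_0$ such that $|g_0|\le A'$ for $t\ge t_0$. By \eqref{margin}, Lemma \ref{contlemma} applies with $I=(A'/2,\infty)$, $Q_+=\{\im k>0\}$, and $Q_-=\{\re k>A'/2,\ \im k<0\}$. Now let $A'\to A$.
\end{proof}

For radiating pairs, the estimates of the previous section no longer contain any trace of the initial datum.

\begin{proposition}\label{radprop}
If $\{h_0,h_1\}$ and $\{h_0,\tilde h_1\}$ are $A$-radiating, then
\begin{equation}\label{radbounds}
\|h_1-\Lambda h_0\|\le CA\big(A+\|\Lambda h_0\|^{1/2}\big),\qquad\|h_1-\tilde h_1\|\le CA^2,
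\end{equation}
where $C$ is an absolute constant. Moreover, $\|h_1^{(m)}\|$ is bounded in terms of $m$, $A$, and the norms of finitely many derivatives of $h_0$.
\end{proposition}
\begin{proof}
An $A$-radiating pair is $A'$-radiating for all $A'>A$, so we may assume that $A>0$. For $R\ge8A$, the set $H_R$ lies in \eqref{domain}, and $W$ is the attracting solution on $\pm\ell_R$. Comparing $W$ with the partial sums of $\sum w_jk^{-j}$ by Lemma \ref{disklemma}$(a)$, with $s\to-\infty$, we obtain \eqref{Zdef} on these two rays. Since $W$ is bounded, the Phragm\'en--Lindel\"of theorem extends \eqref{Zdef} to $H_R$. Thus \eqref{contour} holds with $J=0$.

Take $m=0$ and $R=8A$. The integral over $\Gamma_R$ is $O(A^2)$, and so is the part of the last integral in \eqref{Lambda} with $|k|\le R$. Hence \eqref{odd1}, \eqref{odd2}, and \eqref{minint} give
$$\|h_1-\Lambda h_0\|\le CA^2+CA\|h_1\|^{1/2},\qquad
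\|h_1-\tilde h_1\|\le CA^2+CA\|h_1-\tilde h_1\|^{1/2}.$$
The first inequality implies that $\|h_1\|\le2\|\Lambda h_0\|+CA^2$, and \eqref{radbounds} follows.

For the derivatives, we repeat the proof of Claim 2 of Theorem \ref{boundedth}, letting the initial time tend to $-\infty$. The terms involving initial values then disappear, and $J=0$. The remaining constants, including $R$, depend only on $A$ and on bounds for $h_1,\dots,h_1^{(m-1)}$ and for finitely many derivatives of $h_0$.
\end{proof}

\begin{theorem}\label{universalth}
Let $u$ be a solution of the NLS in the quarter plane with $g_0\in C_b^\infty$. Let $A$, $B$, and $L$ be the upper limits of $|g_0|$, $|\dot g_0|$, and $|\Lambda g_0|$ as $t\to\infty$. The following hold with an absolute constant $C$.
\begin{enumerate}[$(a)$]
\item The Neumann value satisfies
$$\limsup_{t\to\infty}|g_1-\Lambda g_0|\le CA\big(A+\sqrt L\big),\qquad
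\limsup_{t\to\infty}|g_1|\le C\big(A^2+\sqrt{AB}\big).$$
\item If $\tilde u$ is another solution, with $\tilde g_0\in C_b^\infty$ and $\tilde g_0-g_0\to0$, then
$$\limsup_{t\to\infty}|g_1-\tilde g_1|\le CA^2 .$$
\item For each $m$, $\limsup|g_1^{(m)}|$ is bounded in terms of $m$ and finitely many of the numbers $\limsup|g_0^{(j)}|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $t_n\to\infty$ along which the upper limit in question is attained, and apply Proposition \ref{limitprop}. By dominated convergence, $\Lambda g_0(t_n+t)\to\Lambda h_0(t)$, so that $\|\Lambda h_0\|\le L$. Also, $\|\Lambda h_0\|\le C\sqrt{AB}$ because $|h_0(t)-h_0(t-s)|\le\min(2A,Bs)$. In $(b)$, the two solutions lead to the same $h_0$. All statements now follow from Proposition \ref{radprop} evaluated at $t=0$.
\end{proof}

\begin{remark}
For $\omega,x_0>0$, the function $u=\sqrt\omega\,e^{i\omega t}/\sinh(\sqrt\omega x+x_0)$ solves \eqref{nls} and has $|g_1|=(A^4+AB)^{1/2}$. Since $A$ and $B$ can be any positive numbers, the second bound in $(a)$ is sharp up to the constant. Part $(b)$ is false for the focusing equation. Indeed, the solitons $\sqrt\omega\,e^{i\omega t}/\cosh(\sqrt\omega x\pm x_0)$ have the same Dirichlet datum, and their Neumann values differ in modulus by $2A\sqrt{\omega-A^2}$.
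\end{remark}

\begin{remark}
If a radiating pair has period $\tau$, then so does $W$, by uniqueness. Thus $(W(0,k),1)^T$ is an eigenvector of the monodromy matrix $\mathcal M(k)$ of the $t$-part, and the eigenvalue is analytic in \eqref{domain}. It follows that the function $G=(\operatorname{tr}\mathcal M)^2-4$ of \cite{LF1} has no zeros of odd order in \eqref{domain}.
\end{remark}

\section{The attractor}\label{attractorsec}
The bounds on the boundary propagate into the interior.

\begin{proposition}\label{interiorprop}
Let $u$ be a solution of the NLS in the quarter plane with $g_0\in C_b^\infty$. For all $m$ and $X>0$, the quantity $\limsup_{t\to\infty}\|u(\cdot,t)\|_{H^m(0,X)}$ is bounded in terms of $m$, $X$, and finitely many of the numbers $\limsup|g_0^{(j)}|$.
\end{proposition}
\begin{proof}
Here ``bounded'' and $C$ refer to constants of the stated kind. Norms are taken over $[0,X]\times[T-1,T+1]$, and the bounds are asserted for every $X$ and all sufficiently large $T$. By \eqref{nls}, each derivative of $u$ at $x=0$ is a polynomial in the derivatives of $g_0$, $g_1$, and their conjugates. All boundary terms below are therefore bounded, by Theorem \ref{universalth}$(c)$.

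If $iv_t+v_{xx}=f$, then
\begin{align}\label{mass}
\partial_t|v|^2+2\partial_x\im(\bar vv_x)&=2\im(\bar vf),\\
\label{momentum}
\partial_t\im(\bar vv_x)+\partial_x\big(2|v_x|^2+\re(\bar vf)-\tfrac12(|v|^2)_{xx}\big)&=2\re(\bar fv_x).
\end{align}
We use the weight $\phi=\max\big(0,X-x-X(t-T)^2\big)$, for which $(\phi^5)_x=-5\phi^4$.

First let $v=u$ and $f=2|u|^2u$, so that $2\re(\bar fv_x)=(|u|^4)_x$. Integrating \eqref{momentum} against $\phi^5$ gives
$$\iint\phi^4\big(2|u_x|^2+|u|^4\big)\le C+C\iint\big(\phi^4|u||u_x|+\phi^2|u|^2\big).$$
By Young's inequality, the left-hand side is bounded. Since $X$ and $T$ are arbitrary, $u$ is bounded in $L^2_tH^1_x$. Integrating \eqref{mass} against $\phi^4$ then shows that $u$ is bounded in $L^\infty_tL^2_x$.

Now suppose that $u$ is bounded in $L^2_tH^m_x\cap L^\infty_tH^{m-1}_x$ for some $m\ge1$. Then
$$a(t):=\|u(\cdot,t)\|^2_{L^\infty(0,X)}\le C\|u\|_{L^2(0,X)}\|u\|_{H^1(0,X)}$$
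is bounded in $L^2_t$. Let $v=\partial_x^mu$ and $f=2\partial_x^m(|u|^2u)$. We have $|f|\le6a|v|+f_0$ with $f_0$ bounded in $L^2_{t,x}$. Indeed, for $m=1$ we take $f_0=0$. For $m\ge2$, the function $a$ is bounded and $\|f\|_{L^2_x}\le Ca\|u\|_{H^m_x}$, so we take $f_0=|f|$. Put
$$e(t)=\int\phi^4|v|^2dx,\qquad F=\iint\phi^4|v_x|^2 .$$
Integrating \eqref{momentum} against $\phi^5$ and using Young's inequality, we find
$$F\le C+C\iint\phi^4|f|^2\le C+C\sup e .$$
On the other hand, \eqref{mass} gives
$$\dot e\le12ae+C\int_0^X\big(\phi^2|v||v_x|+|v|^2+f_0^2\big)dx+C,\qquad e(T-1)=0,$$
so that $\sup e\le C+C\sqrt F$ by Gr\"onwall's inequality. Hence $F$ and $\sup e$ are bounded, which completes the induction.
\end{proof}

Let $g_0^b$ be a smooth function such that
\begin{equation}\label{periodic}
g_0^b(t+\tau)=e^{i\theta}g_0^b(t),\qquad t\in\R,
\end{equation}
where $\tau>0$ and $\theta\in[0,2\pi)$. The periodic case is $\theta=0$. We say that a solution of the NLS in the quarter plane is {\it driven by $g_0^b$} if $g_0\in C_b^\infty$ and $g_0-g_0^b\to0$ as $t\to\infty$. Define the shift $S$ by $(Sv)(x,t)=e^{-i\theta}v(x,t+\tau)$. We equip $C^\infty([0,\infty)\times\R)$ with the topology of locally uniform convergence of all derivatives.

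\begin{theorem}\label{attractorth}
For every smooth $g_0^b$ satisfying \eqref{periodic}, there is a nonempty compact set $\cA\subset C^\infty([0,\infty)\times\R)$ with $S\cA=\cA$ which has the following properties.
\begin{enumerate}[$(a)$]
\item If $u$ is driven by $g_0^b$, then every sequence $S^{n_j}u$ with $n_j\to\infty$ has a subsequence which converges to an element of $\cA$. No smaller closed set has this property.
\item Every $v\in\cA$ solves \eqref{nls} for all $t\in\R$, with $v(0,\cdot)=g_0^b$. Its boundary values form a $\|g_0^b\|$-radiating pair, and $v$ is determined by its Neumann value.
\item The Neumann values of any two elements of $\cA$ differ by at most $C\|g_0^b\|^2$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cA_0$ be the set of all limits of sequences $S^{n_j}u$, where $n_j\to\infty$ and $u$ is driven by $g_0^b$. Let $\cA$ be the closure of $\cA_0$. Clearly $S\cA_0=\cA_0$. For each such $u$, all derivatives of $g_0-g_0^b$ tend to zero, by interpolation. The constants in Proposition \ref{interiorprop} therefore depend only on $m$, $X$, and $g_0^b$. Time derivatives are controlled by \eqref{nls}. The Arzel\`a--Ascoli theorem now gives $(a)$ and the compactness of $\cA$.

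Constant phase factors preserve the radiating property, so Proposition \ref{limitprop} shows that the elements of $\cA_0$ have radiating boundary values. By Montel's theorem, the same is true for $\cA$. Thus $(c)$ follows from Proposition \ref{radprop}.

Finally, let $\im k>0$. By \eqref{Jform}, the solution of the $x$-part of \eqref{lax} with initial value $(w(t,k),1)^T$ satisfies $2\im k\int_0^X|\psi|^2dx\le1$ for every $X$. This inequality passes to the limit. Hence, for $v\in\cA$, the function $W(t,\cdot)$ of Definition \ref{raddef} is the Weyl function of the self-adjoint Dirac system on the half-line with potential $v(\cdot,t)$. The boundary values of $v$ determine $W$. By the Borg--Marchenko theorem, a locally integrable potential of such a system is determined by its Weyl function \cite{CG2002}. This proves $(b)$.
\end{proof}

\section{Example: Rapidly oscillating data}
We now give a class of profiles for which the large $t$ Dirichlet to Neumann map is single-valued. The initial datum remains arbitrary.

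\begin{theorem}\label{singleth}
For each $\theta\in(0,2\pi)$ there is an $\epsilon_0>0$ with the following property. If $g_0^b$ is smooth, satisfies \eqref{periodic}, and obeys
$$\epsilon:=\tau^{1/2}\|g_0^b\|+\tau^{3/2}\|\dot g_0^b\|\le\epsilon_0,$$
then $\cA$ consists of a single solution $u^b=Su^b$. Consequently, every solution $u$ driven by $g_0^b$ satisfies
$$u_x(0,t)-u^b_x(0,t)\to0,\qquad\sup_{0\le x\le X}|u(x,t)-u^b(x,t)|\to0$$
as $t\to\infty$, for every $X>0$.
\end{theorem}

For $g_0^b=\alpha\sin\nu t$ we take $\tau=\pi/\nu$ and $\theta=\pi$. The hypothesis then says that $\nu/\alpha^2$ exceeds an absolute constant.

\begin{proof}
By scaling we may assume that $\tau=1$. Constants depend only on $\theta$. Let $\mathcal N$ be the set of Neumann values of the elements of $\cA_0$, and let $E$ be its diameter in the supremum norm. By Proposition \ref{radprop}, all $h_1\in\mathcal N$ satisfy $\|h_1\|\le C\epsilon$. By Theorem \ref{attractorth}$(b)$, it is enough to show that $E=0$. Suppose that $E>0$. The plan is to repeat the proof of \eqref{radbounds} with a half circle whose radius is of order $\epsilon E$ rather than $A$.

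Fix an element of $\mathcal N$, and let $\gamma$ be a locally uniform limit point of the averages of its first $n$ shifts. Then $S\gamma=\gamma$, and $\|h_1-\gamma\|\le E$ for all $h_1\in\mathcal N$. It follows that $\limsup|g_1-\gamma|\le E$ for every solution driven by $g_0^b$.

Let $\psi^b(t,k)$ be the fundamental solution of the $t$-part of \eqref{lax} for the pair $\{g_0^b,\gamma\}$, with $\psi^b(0,k)=I$, and let $\sigma_3=\operatorname{diag}(1,-1)$. For bounded $k$,
$$e^{-i\theta\sigma_3/2}\psi^b(1,k)=e^{-i(2k^2+\theta/2)\sigma_3}+O(\epsilon).$$
Since $\theta\ne0$, there is an $r=r(\theta)>0$ such that this matrix has separated eigenvalues for $|k|\le4r$. We write it as $Pe^{-i(\Omega+\theta/2)\sigma_3}P^{-1}$, with $P$ and $\Omega$ analytic in $k$. For real $k$ the matrix is an elliptic element of $SU(1,1)$, so $\Omega$ is real and we may normalize $P$ to lie in $SU(1,1)$. The Floquet factor $\cE=\psi^bPe^{i\Omega t\sigma_3}$ satisfies $\cE(t+1,k)=e^{i\theta\sigma_3/2}\cE(t,k)e^{-i\theta\sigma_3/2}$. Therefore
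$$\cE=I+O(\epsilon),\qquad\Omega=2k^2+O(\epsilon),\qquad t\in\R,\quad|k|\le3r,$$
and these estimates may be differentiated in $k$. Let $k_0=O(\epsilon)$ be the real critical point of $\Omega$, and write $k=k_0+\zeta$ with $\zeta=\zeta_1+i\zeta_2$. Then
\begin{equation}\label{Omega}
\Omega=\Omega(k_0)+2\zeta^2\big(1+\eta(\zeta)\big),\qquad|\eta|+|\eta'|\le C\epsilon,
\end{equation}
where $\eta$ is real on the real axis.

Let $h_1\in\mathcal N$, and let $W$ be the corresponding function of Definition \ref{raddef}. We put $\rho=\cE^{-1}\cdot W$, where the dot denotes the action by M\"obius transformations. Then $\rho$ solves the Riccati equation associated with the matrix
\begin{equation}\label{frame}
\mathbb M=-i\Omega\sigma_3+\mathbb P,\qquad
\mathbb P=\cE^{-1}\begin{pmatrix}0&i(h_1-\gamma)\\-i\overline{(h_1-\gamma)}&0\end{pmatrix}\cE .
\end{equation}
We have $\mathbb P=O(E)$ and $\partial_k\mathbb P=O(\epsilon E)$. For real $k$, the matrix $\mathbb P$ lies in $su(1,1)$ and so does not affect the margin. Let $R=C_1\epsilon E$, where $C_1$ is a large constant which is chosen before $\epsilon_0$.

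\claim{1}{$\rho$ extends analytically across $R/2<\zeta<r$ to the region
$$Q_-=\{R/2<\zeta_1<r,\ -2\zeta_1<\zeta_2<0\},$$
where it is the attracting solution for $\mathbb M$.}
Let $h_1$ be a limit of shifts of the Neumann value of a solution $u$, whose Weyl function is $w$. Then $\cE^{-1}\cdot w$ is bounded and analytic for $\im k>0$, $|k|<3r$, and has modulus less than $1$ for real $k$. It solves the Riccati equation of \eqref{frame}, with $g_1$ in place of $h_1$ and with an additional term due to $g_0-g_0^b$. This term lies in $su(1,1)$ for real $k$ and tends to zero together with its $k$-derivative. By \eqref{Omega}, for large $t$ the margin in $Q_-$ is at least
$$\big(8\zeta_1-C\epsilon|\zeta|-C\epsilon E\big)|\zeta_2|>0,$$
and it vanishes for real $k$. The phase factors in $S^n$ only rotate the disk, and they converge along a subsequence. The claim thus follows from Lemma \ref{contlemma}.
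\claimend

\claim{2}{If $\zeta\in\ell_R$ and $|\zeta|\le r$, then
$$|\rho(t,k_0\pm\zeta)|\le\frac{CE}{|\zeta|^2},\qquad|\rho(t,k_0+\zeta)-\rho(t,k_0-\zeta)|\le\frac{C\epsilon E}{|\zeta|}.$$}
Let $\mathbb M_s$, for complex $s$, be the affine function of $s$ which equals $\mathbb M(t,k_0\pm\zeta)$ at $s=\pm1$. By \eqref{Omega},
\begin{align*}
\mathbb M_s={}&-i\big(\Omega(k_0)+2\zeta^2\big)\sigma_3+\mathbb P(t,k_0)\\
&+O\big(\epsilon|\zeta|^2+|s|\epsilon|\zeta|^3\big)\sigma_3+O\big((1+|s|)\epsilon E|\zeta|\big).
\end{align*}
Let
$$s_0=c\min\Big(\frac1{\epsilon|\zeta|},\frac{|\zeta|}{\epsilon E}\Big).$$
Choose $c$ small, then $C_1$ large, and then $\epsilon_0$ small. We then have $s_0\ge2$, and for $|s|\le s_0$ the matrix $\mathbb M_s$ has margin at least $|\zeta|^2$ and off-diagonal entries of size $O(E)$. By Lemma \ref{disklemma}$(b)$, the attracting solution $\rho_s$ is analytic in $s$ and bounded by $\min(1,CE/|\zeta|^2)$. Cauchy's inequality gives
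$$|\rho_1-\rho_{-1}|\le\frac{C}{s_0}\min\Big(1,\frac E{|\zeta|^2}\Big)\le\frac{C\epsilon E}{|\zeta|}.$$

By Claim 1, $\rho_{-1}=\rho(\cdot,k_0-\zeta)$. It remains to show that $\rho_1=\rho(\cdot,k_0+\zeta)$, that is, that $|\rho|\le1$ at $k_0+\zeta$. Since $|W|\le1$ and $\cE(t,k_0)\in SU(1,1)$, we know that $|\rho|\le1+C\epsilon|\zeta|$. Whenever $|\rho|\ge1$, inequality \eqref{radial} gives
$$\partial_t|\rho|\le-|\zeta|^2+C\epsilon E|\zeta|\le-|\zeta|^2/2 .$$
If $|\rho|$ exceeded $1$ at some time, it would therefore be unbounded as $t\to-\infty$, which is impossible.
\claimend

Now let $h_1,\tilde h_1\in\mathcal N$, and let $U=W-\tilde W$. By Claim 1 and Definition \ref{raddef}, $U$ is analytic and uniformly bounded for $\zeta\in H_R$. As in the proof of Proposition \ref{radprop}, $U=(h_1-\tilde h_1)/(4\zeta^2)+O(\zeta^{-3})$ there. Formula \eqref{contour} in the variable $\zeta$ gives
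\begin{equation}\label{final}
|h_1(t)-\tilde h_1(t)|\le CR^2+C\int_{\ell_R}|\zeta|\,|U(t,k_0+\zeta)-U(t,k_0-\zeta)|\,|d\zeta| .
\end{equation}

For $|\zeta|\le r$, we write $U=\cE\cdot\rho-\cE\cdot\tilde\rho$. This expression is Lipschitz in $\rho$ and $\tilde\rho$, and its $k$-derivative at fixed $\rho$ and $\tilde\rho$ is $O(\epsilon|\rho-\tilde\rho|)$. By Claim 2, the integrand in \eqref{final} is at most $C\epsilon E$.

For $|\zeta|\ge r$, we repeat the proof of \eqref{odd1}, replacing $k^2$ by $\zeta^2+2sk_0\zeta+k_0^2$ in $\xi$, and $sk$ by $k_0+s\zeta$ in $p$ and $\tilde p$. The only effect is to replace $A$ by $\|g_0^b\|+2|k_0|\le C\epsilon$. The integrand is thus at most $C\epsilon E/|\zeta|^2$.

Taking the supremum over $t$, $h_1$, and $\tilde h_1$ in \eqref{final}, we arrive at
$$E\le C\epsilon E+CC_1^2\epsilon^2E^2 .$$
Since $0<E\le C\epsilon$, this is a contradiction if $\epsilon_0$ is small.
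\end{proof}

\section{Concluding remarks}
The analysis of $t$-periodic data in \cite{BIK2009,BKS2009,LF1,LF2,L1} starts from a hypothesis on the unknown boundary value. For the defocusing NLS, we have shown what holds without such a hypothesis. The Neumann value is bounded, its large $t$ limits satisfy a radiation condition, and the influence of the initial datum on it is eventually at most $C\|g_0^b\|^2$. Although the equation is undamped and the total mass may tend to infinity, the dynamics near the boundary has a compact attractor.

The attraction in Theorem \ref{attractorth} is local in $x$, and we have obtained no rate for it. We have proved that the attractor is a single solution only under the hypotheses of Theorem \ref{singleth}, and we make no such claim for large profiles or for $\theta=0$. The condition $\theta\neq0$ prevents the nonlinearity from forcing the zero frequency, where the Floquet multipliers collide. Finally, the invariant disk of Lemma \ref{disklemma} is special to the defocusing sign, and our arguments do not apply to the focusing equation.

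\end{document}
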